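# Adaptive multiplicative deconvolution without Talagrand or Fano

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner Miguel, Comte and Johannes proved that a penalised spectral cut-off estimator adapts to Mellin–Sobolev smoothness at the minimax rate under multiplicative measurement errors. We give short, self-contained proofs of both halves of this result: the oracle inequality and the matching lower bound. A one-step recursion replaces Talagrand's inequality, and Cauchy–Schwarz replaces the packing argument and the Fano-type testing theorem. The estimator and the penalty threshold are unchanged. The proofs also remove the boundedness assumption from the oracle inequality and the integrality assumptions from the lower bound.

## 1. The theorem

Let $X$ and $U$ be independent positive random variables, with unknown density $f$ and known density $g$ respectively. We observe independent copies $Y_1,\dots,Y_n$ of $Y=XU$. Error is measured by
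$$\|h\|_\omega^2=\int_0^\infty x\,|h(x)|^2\,dx .$$

The map $h\mapsto e^yh(e^y)$ is an isometry from $L^2(\omega)$ onto $L^2(\mathbb R)$. It turns the Mellin transform $\mathcal Mh(t)=\int_0^\infty x^{it}h(x)\,dx$ into the Fourier transform. By Plancherel's theorem, $\mathcal M$ is therefore an isometry from $L^2(\omega)$ onto $\mathcal H=L^2(\mathbb R,dt/2\pi)$. For $s\ge0$, the Mellin–Sobolev class $\mathbb D^s(L)$ consists of the densities $f$ with
$$|f|_s^2:=\int_{\mathbb R}(1+t^2)^s\,|\mathcal Mf(t)|^2\,dt\le L .$$

Put $F(t)=\mathbb EX^{it}=\mathcal Mf(t)$ and $G(t)=\mathbb EU^{it}$, so that $\mathbb EY^{it}=F(t)G(t)$. We use two conditions on the noise, each with constants $A,\gamma>0$.

* **(A)** $A^{-1}(1+|t|)^{-\gamma}\le |G(t)|\le A(1+|t|)^{-\gamma}$ for all real $t$.
* **(B)** $U\le1$ almost surely, $\mathbb EU^{-1/2}<\infty$, and $|\mathbb EU^z|\le A|z|^{-\gamma}$ whenever $\operatorname{Re}z=-\tfrac12$.

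Condition (A) is [G1] of [1]. Condition (B) is [G1′] of [1], keeping only the upper bound on the transform.

Under (A), define $f_k$ and the spectral cut-off estimator $\hat f_k$ by
$$\mathcal Mf_k=F\,\mathbf 1_{[-k,k]},\qquad \mathcal M\hat f_k=\hat F\,\mathbf 1_{[-k,k]},\qquad \hat F(t)=\frac1{nG(t)}\sum_{j=1}^nY_j^{it}.$$
Let $C_g$ be the least constant such that $\int_{-k}^k|G|^{-2}\le C_gk^{2\gamma+1}$ for all integers $k\ge1$. Set
$$\mathcal K_n=\{1,\dots,\lfloor n^{1/(2\gamma+1)}\rfloor\},\qquad \operatorname{pen}(k)=\frac{\chi k^{2\gamma+1}}n,$$
and choose
$$\hat k\in\operatorname*{arg\,min}_{k\in\mathcal K_n}\big\{-\|\hat f_k\|_\omega^2+\operatorname{pen}(k)\big\}.$$

Throughout, $c$, $C$ and $C_1$ denote positive constants depending only on $g$ and $\gamma$. The value of $C$ may change from line to line.

**Theorem.** *Let $n\ge1$.*

**(i) Oracle inequality.** *Assume (A) and $\chi\ge12C_g/\pi$. For every density $f\in L^2(\omega)$,*
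$$\mathbb E\|\hat f_{\hat k}-f\|_\omega^2\le\min_{k\in\mathcal K_n}\big\{2\|f-f_k\|_\omega^2+3\operatorname{pen}(k)\big\}+\frac Cn .$$

**(ii) Adaptive rate.** *Under the same assumptions, for all $s\ge0$ and $L>0$,*
$$\sup_{f\in\mathbb D^s(L)}\mathbb E\|\hat f_{\hat k}-f\|_\omega^2\le(2^{2s+1}L+3\chi+C)\,n^{-2s/(2s+2\gamma+1)} .$$

**(iii) Lower bound.** *Assume (B). For every real $s\ge0$ there is $L_0=L_0(s,g,\gamma)$ such that, for all $L\ge L_0$ and every estimator $\tilde f$,*
$$\sup_{f\in\mathbb D^s(L)}\mathbb E\|\tilde f-f\|_\omega^2\ge c\,n^{-2s/(2s+2\gamma+1)} .$$

## 2. Previous work and what is new

**Known results.** In slightly weaker form, the three parts are Theorem 2.7, Corollary 3.2 and Theorem 3.4 of Brenner Miguel, Comte and Johannes [1]. We refer throughout to the arXiv version of September 2020.

Their upper bound combines a minimum-contrast argument with Talagrand's concentration inequality for empirical processes. This is the standard route in deconvolution, from Comte, Rozenholc and Taupin [2] to the later treatment of the present model in [3] and recent work such as [4]. Duval and Kappus [5] need only Hoeffding's inequality, but they use a different selection rule and lose a logarithmic factor.

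The lower bound in [1] applies iterates of the operator $x\,d/dx$ to bump functions and controls the resulting cross terms. It then uses the Varshamov–Gilbert lemma and the Fano-type Theorem 2.5 of [6]. Brenner Miguel [7] extends both bounds to several dimensions and other weights, keeping the boundedness and integrality assumptions described below.

**What is new.** The main contribution is the proof. It uses no empirical-process theory, no packing and no quoted concentration or testing theorem. The deepest result it invokes is Plancherel's theorem. I know of no earlier proof of (i) at this elementary level. The statements also improve on [1]:

| Part | In [1] | Here |
|---|---|---|
| (i) | Assumes $\sup_y yf_Y(y)<\infty$, where $f_Y$ is the density of $Y$. The remainder depends on this supremum. Both leading factors are 4. | No such assumption. The remainder does not depend on $f$. The factors are 2 and 3. |
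| (ii) | $\gamma>1/2$. | Every $\gamma>0$. |
| (iii) | Integer $s$ and $\gamma$, and large $n$. | Real $s$ and $\gamma$, and every $n$. |

**Borrowed ideas.** Bounding the norm of a sum pathwise by a scalar martingale is an idea I take from Rakhlin and Sridharan [8]. One-step exponential estimates for norms appear in Pinelis [9]. Inequalities of the same type as the lemma below follow from Talagrand's inequality, and Janz [10] obtains related ones from a supermartingale involving Fredholm determinants. The point of the lemma is its short proof. Bounding directional variances through a convolution operator is familiar in deconvolution; see [11].

The lower bound follows Assouad's hypercube idea [12], used for deconvolution by Fan [13], with the usual wavelet device of vanishing moments. The exponential base density and the line $\operatorname{Re}z=-\frac12$ come from [1]. Everything we need from these ideas is proved below.

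## 3. A one-step recursion

**Lemma.** *Let $\xi_1,\dots,\xi_n$ be independent centred random vectors in a separable real Hilbert space. Suppose that $\|\xi_j\|^2\le2/n$, and that $\mathbb E\langle u,\xi_j\rangle^2\le\sigma^2/n$ whenever $\|u\|\le1$. Then for $1\le\lambda\le\sqrt n$,*
$$\mathbb E\big(\|\xi_1+\dots+\xi_n\|^2-4\big)_+\le5\exp(\sigma^2\lambda^2-\lambda/5).$$

*Proof.* Put $S_j=\xi_1+\dots+\xi_j$ and $R_j=\sqrt{1+\|S_j\|^2}$, so that $R_0=1$. Expanding $\|S_{j-1}+\xi_j\|^2$ and using $R_{j-1}\ge1$ gives
$$R_j\le\frac{R_j^2+R_{j-1}^2}{2R_{j-1}}\le R_{j-1}+\frac1n+\zeta_j,\qquad \zeta_j=\Big\langle\frac{S_{j-1}}{R_{j-1}},\xi_j\Big\rangle .$$

The vector $S_{j-1}/R_{j-1}$ lies in the unit ball. So, given $\xi_1,\dots,\xi_{j-1}$, the variable $\zeta_j$ has mean zero and variance at most $\sigma^2/n$, and $|\lambda\zeta_j|\le\sqrt2$. Since $e^x\le1+x+x^2$ for $|x|\le3/2$,
$$\mathbb Ee^{\lambda R_j}\le e^{(\lambda+\sigma^2\lambda^2)/n}\,\mathbb Ee^{\lambda R_{j-1}},\qquad\text{hence}\qquad \mathbb Ee^{\lambda R_n}\le e^{2\lambda+\sigma^2\lambda^2}.$$

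For $x\ge0$ we have $(\sqrt5+x)^2-5=2\sqrt5\,x+x^2\le5e^x\le5e^{\lambda x}$. Therefore
$$(\|S_n\|^2-4)_+=(R_n^2-5)_+\le5e^{\lambda(R_n-\sqrt5)}.$$
Take expectations and use $\sqrt5-2>1/5$. ∎

## 4. Proof of the upper bounds

Write
$$B_k=\frac1{2\pi}\int_{|t|>k}|F|^2,\qquad Z_k=\frac1{2\pi}\int_{-k}^k|\hat F-F|^2,\qquad D_k=\frac{C_gk^{2\gamma+1}}{2\pi}.$$
By Plancherel, $\|f-f_k\|_\omega^2=B_k$ and $\|\hat f_k-f\|_\omega^2=B_k+Z_k$. The variable $\hat F(t)$ has mean $F(t)$ and variance at most $1/(n|G(t)|^2)$. Together with the assumption on $\chi$, this gives
$$\mathbb EZ_k\le D_k/n\le\operatorname{pen}(k)/24 .\tag{1}$$

**Step 1: compare two cut-offs.** Fix $k\in\mathcal K_n$ and write $m=\hat k$. Let $\|\cdot\|_J$ be the norm of $\mathcal H$ restricted to the band $J$ where $|t|$ lies between $k$ and $m$.

If $m\le k$, minimality of $m$ gives $\|\hat F\|_J^2\le\operatorname{pen}(k)$. Thus
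$$B_m-B_k=\|F\|_J^2\le2\operatorname{pen}(k)+2(Z_k-Z_m),$$
and so $B_m+Z_m\le B_k+2\operatorname{pen}(k)+2Z_k$.

If $m>k$, minimality of $m$ gives
$$\operatorname{pen}(m)-\operatorname{pen}(k)\le\|\hat F\|_J^2\le2(B_k-B_m)+2Z_m,$$
and so $B_m+Z_m\le2B_k+\operatorname{pen}(k)+\big(3Z_m-\operatorname{pen}(m)\big)$.

Combining the two cases and using (1), we get
$$\mathbb E\|\hat f_{\hat k}-f\|_\omega^2\le2B_k+3\operatorname{pen}(k)+\sum_{l\in\mathcal K_n}\mathbb E\big(3Z_l-\operatorname{pen}(l)\big)_+ .\tag{2}$$

**Step 2: bound the sum.** Regard $\mathcal H$ as a real Hilbert space, with $\langle u,w\rangle=\frac1{2\pi}\operatorname{Re}\int\bar uw$. For $k\in\mathcal K_n$, put
$$W_j(t)=\frac{Y_j^{it}}{G(t)}\mathbf 1_{[-k,k]}(t),\qquad \xi_j=\frac{W_j-\mathbb EW_j}{\sqrt{2nD_k}} .$$
Then $Z_k=(2D_k/n)\|\sum_j\xi_j\|^2$. Also $\|W_j\|^2\le D_k$, so $\|\xi_j\|^2\le2/n$.

Let $\|u\|\le1$ and put $a=\mathbf 1_{[-k,k]}\,\bar u/G$. We have $|\mathbb EY^{it}|\le|G(t)|$ and $2|a(t)a(t')|\le|a(t)|^2+|a(t')|^2$. Hence
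$$\mathbb E\langle u,W_j\rangle^2\le\mathbb E\Big|\int a(t)Y^{it}dt\Big|^2\le\iint|a(t)a(t')G(t-t')|\,dt\,dt'\le\int|a|^2\cdot\int_{-2k}^{2k}|G| .$$
Put $\beta=\min(\gamma,\frac12)$. By (A), the last two factors are at most $Ck^{2\gamma}$ and $Ck^{1-\beta}$ respectively. Centring can only decrease a second moment, so dividing by $2nD_k$ gives
$$\mathbb E\langle u,\xi_j\rangle^2\le C_1k^{-\beta}/n .$$

Apply the lemma with $\sigma^2=C_1k^{-\beta}$ and $\lambda=k^{\beta/2}$. This is allowed because $1\le k\le n$. Since $\operatorname{pen}(k)\ge24D_k/n$,
$$\mathbb E\big(3Z_k-\operatorname{pen}(k)\big)_+\le\frac{6D_k}n\,\mathbb E\Big(\Big\|\sum_j\xi_j\Big\|^2-4\Big)_+\le\frac Cn\,k^{2\gamma+1}\exp\big(-k^{\beta/2}/5\big).$$
The right side is summable over all $k\ge1$, so the sum in (2) is at most $C/n$. This proves (i).

**Step 3: the rate.** Put $N=n^{1/(2s+2\gamma+1)}$ and take $k=\lfloor N\rfloor\in\mathcal K_n$, so that $N/2\le k\le N$. For $f\in\mathbb D^s(L)$,
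$$B_k\le Lk^{-2s}\le4^sLN^{-2s},\qquad \operatorname{pen}(k)\le\chi N^{-2s},\qquad 1/n\le N^{-2s}.$$
Thus (ii) follows from (i). ∎

## 5. Proof of the lower bound

We work on the logarithmic scale. Identify $f$ with the density $p(y)=e^yf(e^y)$ of $\log X$, write $|p|_s=|f|_s$, and identify $\tilde f$ with $\tilde p$ in the same way. The loss becomes the squared $L^2(\mathbb R)$ distance. The variable $\log Y$ has density $p*\mu$, where $\mu$ is the law of $\log U$.

**Step 1: a cube of densities.** Let $p_0(y)=\exp(y-e^y)$, which corresponds to $f(x)=e^{-x}$. Fix an integer $\ell>\gamma$ and a real function $\eta\in C_c^\infty((0,1))$ such that $\psi=\eta^{(\ell)}$ has $\|\psi\|_2=1$. Put
$$N=n^{1/(2s+2\gamma+1)},\qquad k=\lceil N\rceil,\qquad \alpha=\delta N^{-s},\qquad \psi_j(y)=\psi(ky-j).$$
Here $\delta>0$ is a small constant that will depend only on $g$ and $\gamma$. For $\theta\in\{-1,1\}^k$, define
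$$p_\theta=p_0+h_\theta,\qquad h_\theta=\alpha\sum_{j=0}^{k-1}\theta_j\psi_j .$$

The functions $\psi_j$ have integral zero and are supported in the disjoint intervals $I_j=(j/k,(j+1)/k)$. Require $\delta\|\psi\|_\infty\le\frac12\min_{[0,1]}p_0$. Then each $p_\theta$ is a density, and $p_\theta\ge p_0/2$.

With $r=\lceil s\rceil$, we have $(1+t^2)^s\le(2k^2)^s\big(1+(t/k)^{2r}\big)$, as one sees by separating $|t|\le k$ from $|t|>k$. Plancherel, the disjoint supports and $k\le2N$ give
$$|h_\theta|_s^2\le2\pi(2k^2)^s\big(\|h_\theta\|_2^2+k^{-2r}\|h_\theta^{(r)}\|_2^2\big)\le2\pi\,8^s\delta^2\big(1+\|\psi^{(r)}\|_2^2\big).$$
Since $p_0$ is a Schwartz function, $|p_0|_s<\infty$. So all the $p_\theta$ lie in $\mathbb D^s(L_0)$ for some $L_0$ independent of $n$.

**Step 2: the noise damps a single bump.** Let $\Psi(w)=\int_0^1e^{wy}\psi(y)\,dy$. Integration by parts gives
$$\Psi(w)=(-w)^\ell\int_0^1e^{wy}\eta(y)\,dy=-\frac1w\int_0^1e^{wy}\psi'(y)\,dy .$$
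Hence $|w|^{-\gamma}|\Psi(w)|\le C\min(1,|w|^{-1})$ when $\operatorname{Re}w<0$.

Put $d_j=\psi_j*\mu$ and $z=-\frac12+it$. The Fourier transform of $e^{-y/2}d_j(y)$ at $t$ is
$$\int e^{zy}d_j(y)\,dy=k^{-1}e^{zj/k}\,\Psi(z/k)\,\mathbb EU^z .$$
By (B) and the bound on $\Psi$, its modulus is at most $Ck^{-\gamma-1}\min(1,k/|t|)$. Plancherel now yields
$$\int e^{-y}d_j(y)^2\,dy\le Ck^{-2\gamma-1}.\tag{3}$$

**Step 3: neighbouring vertices are close.** Put $q_\theta=p_\theta*\mu$. Since $U\le1$, the function $d_j$ vanishes for $y>1$. For $y\le1$,
$$q_\theta(y)\ge\tfrac12\,\mathbb E\,p_0(y-\log U)\ge\tfrac12\,e^y\,\mathbb E\big[U^{-1}\exp(-e/U)\big],$$
and the last expectation is a positive constant.

Let $\theta'$ be $\theta$ with its $j$-th sign flipped, so that $q_\theta-q_{\theta'}=\pm2\alpha d_j$. By (3),
$$H^2:=\int\big(\sqrt{q_\theta}-\sqrt{q_{\theta'}}\big)^2\le\int\frac{4\alpha^2d_j^2}{q_\theta}\le C\alpha^2k^{-2\gamma-1}\le\frac{C\delta^2}n .$$
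Fix $\delta$ so small that also $C\delta^2\le\frac12$. The densities $Q_\theta=q_\theta^{\otimes n}$ of the log-sample then satisfy
$$\int\sqrt{Q_\theta Q_{\theta'}}=(1-H^2/2)^n\ge\tfrac34 .\tag{4}$$

**Step 4: average over the cube.** Put $T_j(\theta)=\mathbb E_\theta\|\tilde p-p_\theta\|_{L^2(I_j)}^2$. For every value of the sample,
$$\frac{2\alpha}{\sqrt k}=\|p_\theta-p_{\theta'}\|_{L^2(I_j)}\le\|\tilde p-p_\theta\|_{L^2(I_j)}+\|\tilde p-p_{\theta'}\|_{L^2(I_j)} .$$
Multiply by $\sqrt{Q_\theta Q_{\theta'}}$ and integrate. By (4) and Cauchy–Schwarz,
$$\frac{3\alpha}{2\sqrt k}\le\sqrt{T_j(\theta)}+\sqrt{T_j(\theta')},\qquad\text{so}\qquad T_j(\theta)+T_j(\theta')\ge\frac{\alpha^2}k .$$
Averaging over $\theta$ and summing over $j$ gives
$$\max_\theta\mathbb E_\theta\|\tilde p-p_\theta\|_2^2\ge\sum_{j=0}^{k-1}2^{-k}\sum_\theta T_j(\theta)\ge\frac{\alpha^2}2=\frac{\delta^2}2\,n^{-2s/(2s+2\gamma+1)} .$$
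Since $\delta$ depends only on $g$ and $\gamma$, this proves (iii). ∎

## 6. Remarks

**The deterministic cut-off.** Theorem 3.1 of [1] concerns the real cut-off $N=n^{1/(2s+2\gamma+1)}$. It follows from $B_N\le LN^{-2s}$ and
$$\mathbb EZ_N\le\frac1{2\pi n}\int_{-N}^N|G|^{-2}\le CN^{-2s}.$$

**Direct observations.** The proofs also cover $U\equiv1$, with $\gamma=0$. Section 5 is unchanged. In Step 2 of Section 4, keep $|\mathbb EY^{it}|=|F(t)|$ rather than bounding it by $|G(t)|$, and use
$$\int_{-2k}^{2k}|F|\le\sqrt{8\pi k}\,\|f\|_\omega .$$
The argument then runs with $\beta=\frac12$, and the remainder constant depends on an upper bound for $\|f\|_\omega$.

**The ambient space.** The definition of the Mellin–Sobolev space in [1] can be read as also requiring $f\in L^2(dx)$. The theorem holds under that reading too. The upper bounds pass to any subclass, and each density in Section 5 is $e^{-x}$ plus a smooth compactly supported function.
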